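# Stable Scotogenic explanations for the 95 GeV excesses and an upper limit on the charged scalar mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

The diphoton and $b\bar b$ excesses near 95 GeV have been attributed to a singlet scalar with a TeV-size trilinear coupling to the inert doublets of the Scotogenic model. We derive optimal analytical limits on this coupling from vacuum stability, for any number $n$ of doublets and any flavor structure, and extend them to metastable vacua. In the regions previously proposed to fit both excesses, the electroweak vacuum is never the global minimum and is mostly short-lived. We then construct solutions with a single doublet that fit both excesses and whose potential is a sum of non-negative terms. Finally, stability, unitarity and the 125 GeV diphoton rate imply that any solution contains a charged scalar below $320\,n^{3/4}$ GeV. The exponent is optimal. For one doublet with quartic couplings below $\sqrt{4\pi}$ the limit is 240 GeV, and we give a stable solution at 200 GeV.

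## 1 Introduction

Neutrino masses and dark matter (DM) both call for physics beyond the Standard Model (SM). The Scotogenic model [1] addresses them together, with new fields that can be as light as the electroweak scale. Hints of new scalars at colliders are therefore of direct interest for it.

CMS and ATLAS find diphoton excesses at 95.4 GeV, with local significances of $2.9\sigma$ and $1.7\sigma$ [2]. Relative to a SM-like Higgs boson of that mass, their combination gives [3]

$$\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}\,. \tag{1}$$

An older LEP excess in $e^+e^-\to Zb\bar b$ corresponds to [4]

$$\mu_{bb}=0.117\pm0.057\,, \tag{2}$$

although its association with this mass has been disputed [5].

A singlet that mixes with the Higgs boson can reach the diphoton rate with the help of new charged particles [6]. Escribano, Martín Lozano and Vicente [7] realized this idea in the Scotogenic model. They fitted both excesses with two or three inert doublets and trilinear couplings of 1 to 1.5 TeV. Later scans covered a scale-invariant variant [8] and a gauged variant [9]. In the latter, one doublet of 100 to 135 GeV was found to fit the diphoton data. To our knowledge, no limit valid over the whole parameter space is available.

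Large trilinear couplings are known to generate unwanted minima [10]. Salvio, Staub, Strumia and Urbano [11] studied the consequences for the diphoton width of a singlet, using one charged scalar or a degenerate $SU(N)$ multiplet. They did not display the analytical stability condition and treated metastability numerically. Related unitarity limits appear in [12]. Ref. [7] required the potential to be bounded from below, which does not determine which minimum is the deepest.

Here we obtain stability and lifetime limits in closed form, without assuming any flavor symmetry. We use them to reassess the solutions of [7], to replace these with stable ones that need a single doublet, and to bound the charged scalar mass in all solutions. The potential is treated at tree level and the diphoton amplitudes at one loop. Every number follows from the formulas given, without scans or simulations.

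Section 2 sets up the model and Section 3 the signal strengths. The constraints are derived in Section 4 and applied in Section 5. Section 6 discusses extensions and limitations, and Section 7 concludes. Two appendices contain technical details.

## 2 The Model

We take the model of [7]. The SM is extended by a real singlet $S$, by $n$ scalar doublets $\eta_a$ and by singlet fermions $N$. The $\eta_a$ and $N$ are odd under an exact $\mathbb Z_2$. The potential is

$$\begin{aligned}
\mathcal V={}&m_H^2H^\dagger H+\tfrac12\lambda_1(H^\dagger H)^2+\tfrac12m_S^2S^2+\tfrac13\mu_SS^3+\tfrac14\lambda_SS^4+\left(\mu_HS+\tfrac12\lambda_{HS}S^2\right)H^\dagger H\\
&+\eta^\dagger\left(m_\eta^2+\lambda_3H^\dagger H+\mu_\eta S+\tfrac12\lambda_{\eta S}S^2\right)\eta+\mathcal V_{2}+\mathcal V_{45}\,,\\
\mathcal V_2={}&\tfrac12\lambda_2^{abcd}(\eta_a^\dagger\eta_b)(\eta_c^\dagger\eta_d)\,,\\
\mathcal V_{45}={}&\lambda_4^{ab}(H^\dagger\eta_a)(\eta_b^\dagger H)+\tfrac12\left[\lambda_5^{ab}(H^\dagger\eta_a)(H^\dagger\eta_b)+\text{h.c.}\right].
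\end{aligned} \tag{3}$$

Here $m_\eta^2$, $\lambda_3$, $\mu_\eta$ and $\lambda_{\eta S}$ are Hermitian $n\times n$ matrices and $\lambda_2^{abcd}=\lambda_2^{cdab}$. We do not assume CP conservation.

### 2.1 Symmetry breaking, scalar masses and mixings

The electroweak vacuum has $\langle H^0\rangle=v/\sqrt2$, $\langle S\rangle=v_S$ and $\langle\eta_a\rangle=0$. Define $X=H^\dagger H-v^2/2$ and $\sigma=S-v_S$, and set the vacuum energy to zero. The minimization conditions then give

$$\mathcal V=U+\eta^\dagger\left(M_+^2+\lambda_3X+G\sigma+\tfrac12\lambda_{\eta S}\sigma^2\right)\eta+\mathcal V_2+\mathcal V_{45}\,, \tag{4}$$

$$U=\tfrac12\lambda_1X^2+bX\sigma+\tfrac12m_\sigma^2\sigma^2+\tfrac12\lambda_{HS}X\sigma^2+a_S\sigma^3+\tfrac14\lambda_S\sigma^4\,, \tag{5}$$

with $G=\mu_\eta+\lambda_{\eta S}v_S$, $b=\mu_H+\lambda_{HS}v_S$ and $a_S=\mu_S/3+\lambda_Sv_S$.

Conversely, any potential (4) with $\lambda_S>0$ can be written as (3). Indeed, $\partial_\sigma\mathcal V$ at $H=\eta=0$ is a cubic polynomial, and we can place $S=0$ at one of its real roots.

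We work in the basis in which the charged mass matrix is diagonal, $M_+^2=\mathrm{diag}(m_a^2)$, and denote the smallest $m_a$ by $m$.

With $s=\sin\alpha$ and $c=\cos\alpha>0$, the $\mathbb Z_2$-even mass eigenstates are $h_1=c\,\sigma+s\,h$ and $h_2=-s\,\sigma+c\,h$. Their masses are $m_{h_1}=95.4$ GeV and $m_{h_2}=125.1$ GeV, so that

$$m_\sigma^2=c^2m_{h_1}^2+s^2m_{h_2}^2\,,\qquad \lambda_1v^2=s^2m_{h_1}^2+c^2m_{h_2}^2\,,\qquad bv=sc\,(m_{h_1}^2-m_{h_2}^2)\,. \tag{6}$$

### 2.2 Scalar couplings

The tree-level couplings of $h_1$ and $h_2$ to SM particles are those of the SM multiplied by $s$ and $c$, respectively. Their couplings to $\eta^+\eta^-$ are the matrices

$$g_1=c\,G+s\,v\lambda_3\,,\qquad g_2=-s\,G+c\,v\lambda_3\,. \tag{7}$$

### 2.3 Neutrino masses

Neutrino masses arise at one loop from $\lambda_5$ and the $N\eta\ell$ Yukawa couplings [1,7]. These Yukawa couplings do not enter the results below and remain free to fit oscillation data.

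## 3 Interpretation of the 95 GeV excesses

Let $\kappa_i$ be the $h_i\gamma\gamma$ amplitude divided by that of a SM Higgs boson of the same mass. The standard one-loop result [13] is

$$\kappa_1=s-\sum_aw(m_a)\,g_1^{aa}\,,\qquad \kappa_2=c-\sum_aw_2(m_a)\,g_2^{aa}\,, \tag{8}$$

$$w(m)=\frac{v\,A_0(m_{h_1}^2/4m^2)}{2a_1m^2}\,,\qquad w_2(m)=\frac{v\,A_0(m_{h_2}^2/4m^2)}{2a_2m^2}\,. \tag{9}$$

The constants $a_1=5.82$ and $a_2=6.49$ come from the $W$ and top loops (Appendix A).

All $h_1$ production modes scale as $s^2$. In the absence of exotic decays,

$$\mu_{\gamma\gamma}=\frac{\kappa_1^2}{D}\,,\qquad \mu_{bb}=\frac{s^2}{D}\,,\qquad D=1+B\left(\frac{\kappa_1^2}{s^2}-1\right), \tag{10}$$

where $B\simeq0.0014$ is the SM diphoton branching ratio at 95 GeV. Analogous expressions hold for $h_2$, whose diphoton signal strength we call $\mu_{125}$.

The SM $\gamma\gamma$ and $Z\gamma$ branching ratios add up to less than 0.002 for $h_1$ and 0.004 for $h_2$. Exotic decays only lower the signals. In all cases, therefore,

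$$\kappa_1^2\ge0.998\,\mu_{\gamma\gamma}\,,\qquad s^2\ge0.998\,\mu_{bb}\,,\qquad \kappa_2^2\ge0.996\,\mu_{125}\,. \tag{11}$$

There are two ways to obtain $|\kappa_1|\simeq0.49$. For $s=0.25$, the new loop must contribute either $+0.24$ or $-0.74$. The choice $s,G>0$ made in [7] selects the second, destructive, solution. The constructive one needs a loop three times smaller.

We now relate the two diphoton rates. Define

$$t_S=-\sum_aw(m_a)\,G^{aa}\,,\qquad t_H=-v\sum_aw(m_a)\,\lambda_3^{aa}\,. \tag{12}$$

Write $w_2(m_a)=r\,(1+\delta_a)\,w(m_a)$, with $r=a_1/a_2=0.8966$. The small numbers $\delta_a\ge0$ account for the difference between the two loop functions. Eq. (8) becomes

$$\kappa_1=s(1+t_H)+c\,t_S\,,\qquad \tilde\kappa_2\equiv c+\frac{\kappa_2-c}{r}-\epsilon=c(1+t_H)-s\,t_S\,, \tag{13}$$

where $\epsilon=-\sum_a\delta_a\,w(m_a)\,g_2^{aa}$. The right-hand sides form a rotation by $\alpha$, and hence

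$$\kappa_1^2+\tilde\kappa_2^2=t_S^2+(1+t_H)^2\,. \tag{14}$$

This is a loop-level analogue of the familiar Higgs coupling sum rules [14]. Mixing alone would give $\mu_{\gamma\gamma}+\mu_{125}=1$. Any surplus must be supplied by $t_S$ and $t_H$, which we bound next.

## 4 Constraints

We assume throughout that $\mathcal V$ is bounded from below.

### 4.1 Necessary conditions for stability

Choose weights $p_a\ge0$ with $\sum_ap_a=1$. Set $\langle m^2\rangle=\sum_ap_am_a^2$, and $\langle Y\rangle=\sum_ap_aY^{aa}$ for $Y=G,\lambda_3,\lambda_{\eta S}$. Define also

$$\langle\lambda_2\rangle=\sum_{a,b}p_ap_b\left(\lambda_2^{aabb}+\lambda_2^{abba}\right)-\sum_ap_a^2\lambda_2^{aaaa}\,,\qquad K=\tfrac12\langle\lambda_{\eta S}\rangle+\sqrt{\tfrac12\langle\lambda_2\rangle\lambda_S}\,. \tag{15}$$

*If the electroweak vacuum is a global minimum, then for every choice of weights*

$$|\langle G\rangle|\le2\sqrt{\langle m^2\rangle K}+m_\sigma\sqrt{\langle\lambda_2\rangle}\,, \tag{16}$$

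$$\langle\lambda_3\rangle\ge-\sqrt{\lambda_1\langle\lambda_2\rangle}\,. \tag{17}$$

To prove this, take $H$ along its neutral component and $\eta_a=(\sqrt{p_a\rho}\,e^{i\theta_a},0)^T$ with $\rho\ge0$. Then $\mathcal V_{45}=0$. Averaging $\mathcal V\ge0$ over independent phases $\theta_a$ gives

$$U(X,\sigma)+\rho\left(\langle m^2\rangle+\langle\lambda_3\rangle X+\langle G\rangle\sigma+\tfrac12\langle\lambda_{\eta S}\rangle\sigma^2\right)+\tfrac12\langle\lambda_2\rangle\rho^2\ge0\,. \tag{18}$$

Taking $\sigma=0$ and large $X$ and $\rho$ yields $\langle\lambda_2\rangle\ge0$ and Eq. (17). This step only needs boundedness from below, and it is the usual copositivity condition [15] for the averaged couplings.

Now set $X=0$. The condition $U(0,\sigma)\ge0$ requires $a_S^2\le m_\sigma^2\lambda_S/2$, so that

$$U(0,\sigma)\le\tfrac12\left(m_\sigma|\sigma|+\sqrt{\lambda_S/2}\;\sigma^2\right)^2. \tag{19}$$

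Eq. (18) holds for all $\rho\ge0$ only if the coefficient of $\rho$ is at least $-\sqrt{2\langle\lambda_2\rangle U}$. We use Eq. (19) and give $\sigma$ the sign opposite to that of $\langle G\rangle$. This yields

$$\langle m^2\rangle-\left(|\langle G\rangle|-m_\sigma\sqrt{\langle\lambda_2\rangle}\right)|\sigma|+K\sigma^2\ge0\quad\text{for all }|\sigma|\,. \tag{20}$$

Hence $K\ge0$, and Eq. (16) follows from the discriminant.

### 4.2 A sufficient condition

Let all coupling matrices be proportional to the identity, and let $\mathcal V_2=\frac12\lambda_2\rho^2$ with $\rho=\sum_a\eta_a^\dagger\eta_a$. Then $\langle\lambda_2\rangle=\lambda_2$. Assume $\lambda_2>0$, $\lambda_S\ge0$, $K\ge0$, $\lambda_5\le0$ and $\lambda_{45}\equiv\lambda_4+\lambda_5\le0$. Define

$$m_R^2=m^2+\tfrac12\lambda_{45}v^2\,,\quad \lambda_L=\lambda_3+\lambda_{45}\,,\quad e=\sqrt{\frac{\lambda_S}{2\lambda_2}}\,,\quad G_0=G-2m_R\zeta\,, \tag{21}$$

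where $\zeta=\pm\sqrt K$ and $m_R>0$ is the mass of the lightest neutral inert scalar.

*The electroweak vacuum is a global minimum if $\lambda_{HS}=-2e\lambda_L$, $a_S=-eG_0$ and*

$$\Xi\equiv\frac{(c\,G_0+s\,v\lambda_L)^2}{m_{h_1}^2}+\frac{(-s\,G_0+c\,v\lambda_L)^2}{m_{h_2}^2}\le\lambda_2\,. \tag{22}$$

The proof is the following identity, which can be checked by expanding it and comparing with Eqs. (4) and (5):

$$\mathcal V=\tfrac12q^T\mathcal Gq+\rho\,(m_R+\zeta\sigma)^2-\lambda_{45}\sum_a\left(H^\dagger H\,\eta_a^\dagger\eta_a-|H^\dagger\eta_a|^2\right)-2\lambda_5\sum_a\left(\mathrm{Im}\,H^\dagger\eta_a\right)^2, \tag{23}$$

$$q=\begin{pmatrix}X\\ \sigma\\ \rho-e\sigma^2\end{pmatrix},\qquad \mathcal G=\begin{pmatrix}\lambda_1&b&\lambda_L\\ b&m_\sigma^2&G_0\\ \lambda_L&G_0&\lambda_2\end{pmatrix}. \tag{24}$$

The last three terms of Eq. (23) are non-negative. By Eq. (6), the upper $2\times2$ block of $\mathcal G$ is positive definite and its Schur complement is $\lambda_2-\Xi$. Thus $\mathcal V\ge0$.

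If $\Xi<\lambda_2$, then $\mathcal V=0$ forces $q=0$. The minimum is then unique up to gauge transformations.

This construction shows that Eqs. (16) and (17) are each optimal, for any $n$, $m$, $\alpha$, $\lambda_2$, $\lambda_S$ and $\lambda_{\eta S}$. Take $\lambda_4=\lambda_5=0$. The choice $(\lambda_3,G_0)=\sqrt{\lambda_2}\,(b,m_\sigma^2)/m_\sigma$ with $\zeta=\sqrt K$ saturates Eq. (16). The choice $(\lambda_3,G_0)=-\sqrt{\lambda_2/\lambda_1}\,(\lambda_1,b)$ saturates Eq. (17). Both have $\Xi=\lambda_2$.

### 4.3 Vacuum lifetime

A false vacuum is acceptable if its bounce action $S_B$ is large enough. At the electroweak scale the threshold is about 400; Ref. [11] uses 412. We only require $S_B\ge S_c=40\pi^2\simeq395$ and, as usual, neglect the gauge fields.

*This requirement implies Eq. (16) with the replacements*

$$G\to\tfrac89G\,,\qquad\lambda_S\to\lambda_S+\lambda_0\,,\qquad\langle\lambda_{\eta S}\rangle\to\langle\lambda_{\eta S}\rangle+2\lambda_0\,,\qquad\langle\lambda_2\rangle\to\langle\lambda_2\rangle+2\lambda_0\,, \tag{25}$$

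*where $\lambda_0=4\pi^2/S_c=0.1$.*

We use the variational characterization of the bounce [16]. For a Euclidean configuration that tends to the false vacuum at infinity, let $T=\int\frac12(\partial\phi)^2$ and $\mathcal U=\int\mathcal V$. The least bounce action is the minimum of $T^2/(4|\mathcal U|)$ over configurations with $\mathcal U<0$.

Keep $H$ at its vacuum value and let $\phi$ collect the real components of $\sigma$ and $\eta_a$, so that $|\phi|^2=\sigma^2+2\sum_a\eta_a^\dagger\eta_a$. Split $\mathcal V$ into homogeneous parts $\mathcal V^{(2)}+\mathcal V^{(3)}+\mathcal V^{(4)}$. For the trial configuration $\phi(x)=2\phi_0\,e^{-x^2/R^2}$, Gaussian integration gives

$$T=2\pi^2R^2|\phi_0|^2\,,\qquad \mathcal U=\pi^2R^4\left[\mathcal V^{(2)}+\tfrac89\mathcal V^{(3)}+\mathcal V^{(4)}\right](\phi_0)\,. \tag{26}$$

Therefore $S_B\ge S_c$ implies

$$\mathcal V^{(2)}+\tfrac89\mathcal V^{(3)}+\mathcal V^{(4)}+\tfrac14\lambda_0|\phi_0|^4\ge0\quad\text{for all }\phi_0\,. \tag{27}$$

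This is the absolute stability condition for a modified potential. The proof of Eq. (16) used only configurations with $X=0$, so it applies to Eq. (27) and gives Eq. (25).

### 4.4 Perturbativity

We consider two criteria.

- **P1.** All quartic couplings are at most $\sqrt{4\pi}$ in magnitude, as in [7].
- **P2.** Tree-level unitarity holds at high energy [17]. The eigenvalues of the two-body scalar scattering matrix are at most $\Lambda=8\pi$ in magnitude.

P2 is basis independent and is the appropriate criterion for arbitrary $n$. With $\|p\|^2=\sum_ap_a^2$, we have

$$K\le k\,\|p\|\,,\qquad\langle\lambda_2\rangle\le\ell\,\|p\|^2\,, \tag{28}$$

for the following constants:

| Criterion | $k$ | $\ell$ |
|---|---|---|
| P1, $n=1$ | $\frac12(1+\sqrt2)\sqrt{4\pi}$ | $\sqrt{4\pi}$ |
| P2, $n=1$ | $\Lambda/2$ | $\Lambda/3$ |
| P2, any $n$ | $\Lambda/\sqrt3$ | $\Lambda$ |

The first row is immediate from Eq. (15). The other two are derived in Appendix B.

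### 4.5 Higgs data

The inclusive $h_2$ signal strength is approximately $c^2$. It has been measured to be $1.05\pm0.06$ by ATLAS and $1.002\pm0.057$ by CMS [18]. For our limits we only assume $|s|\le0.35$. This includes the central value of Eq. (2) and implies $m_\sigma<100$ GeV.

The measured values of $\mu_{125}$ are $1.04^{+0.10}_{-0.09}$ and $1.12\pm0.09$ [19]. We require $\mu_{125}\ge0.94$, about two standard deviations below their weighted mean.

## 5 Analytical results

### 5.1 The previously proposed regions

The fits in [7] use degenerate doublets with $\lambda_3=0.6$, $s>0$ and $G=1$, 1.5 or 2.5 TeV. They assume P1 and the CMS $1\sigma$ range, $\mu_{\gamma\gamma}\ge0.21$.

Eq. (11) gives $|\kappa_1|\ge0.4578$. Since $\kappa_1<s\le0.35$ for these parameters, $\kappa_1$ must be negative, and

$$n\,w(m)\,(c\,G+s\times148\text{ GeV})\ge0.4578+s\,. \tag{29}$$

This implies $n\,w(m)\,G\ge0.4578$. Otherwise we would have $n\,w(m)\times148\text{ GeV}<1$, and Eq. (29) would fail.

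Fitting LEP at $1\sigma$ also needs $s\ge0.2447$. In that case $n\,w(m)\sqrt{G^2+(148\text{ GeV})^2}\ge0.7025$. Both inequalities are upper limits on $m$.

Lower limits follow by putting all the weight on one doublet in Eqs. (16) and (25). Under P1,

$$|G|\le4.137\,m+188.3\text{ GeV}\ \ \text{(stable)}\,,\qquad |G|\le4.765\,m+217.7\text{ GeV}\ \ \text{(long-lived)}\,. \tag{30}$$

**Table 1.** Limits on $m$, in GeV, for the parameter choices of [7].

| $G$ | Maximum for $\gamma\gamma$ ($n=1,2,3$) | Maximum for $\gamma\gamma$ and $b\bar b$ ($n=2,3$) | Minimum if stable | Minimum if long-lived |
|---|---|---|---|---|
| 1 TeV | 130, 180, 218 | 147, 178 | 196 | 164 |
| 1.5 TeV | 157, 218, 266 | 178, 216 | 317 | 269 |
| 2.5 TeV | 200, 280, 342 | not considered in [7] | 558 | 479 |

The upper limits in Table 1 are consistent with the mass ranges quoted in [7]. Comparing them with the lower limits gives three conclusions, whatever values the unspecified couplings take within P1.

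1. No point fitting both excesses has the electroweak vacuum as its global minimum.
2. For $G=1.5$ and 2.5 TeV, every point fitting the diphoton excess has a short-lived vacuum.
3. Among the simultaneous fits, a long-lived vacuum can survive at most in the corner $n=3$, $G=1$ TeV, $164\text{ GeV}\le m\le178$ GeV.

### 5.2 Stable solutions with one doublet

The constructive branch avoids this problem. Table 2 lists three points with $n=1$, $\lambda_5=-0.001$ and $\zeta=-\sqrt K$. The couplings $\lambda_{HS}$ and $a_S$ are fixed as in Section 4.2.

The amplitudes follow from Eq. (8). In units of $10^{-4}\,\text{GeV}^{-1}$, $(w,w_2)=(6.49,\,6.37)$ at $m=110$ GeV and $(1.818,\,1.668)$ at $m=200$ GeV.

**Table 2.** Stable solutions with one doublet. Dimensionful quantities are in GeV.

| | A | B | C |
|---|---|---|---|
| $\sin\alpha$ | 0.25 | 0.20 | 0.25 |
| $m$ | 110 | 110 | 200 |
| $G$ | −346 | −435 | −805 |
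| $\lambda_3$ | −0.57 | −0.49 | −0.89 |
| $\lambda_4$ | −0.055 | −0.055 | −0.020 |
| $\lambda_2,\ \lambda_S,\ \lambda_{\eta S}$ | 2, 1, 2.5 | 2.5, 2.5, 2.5 | 3.5, 3.5, 3.5 |
| $m_R$ | 102.0 | 102.0 | 198.4 |
| $G_0$ | −40.0 | −80.6 | 10.6 |
| $\lambda_{HS},\ a_S$ | 0.626, 20.0 | 0.772, 57.0 | 1.288, −7.5 |
| $\Xi$ | 1.90 | 2.09 | 3.32 |
| $\kappa_1,\ \kappa_2$ | 0.490, 1.000 | 0.492, 1.000 | 0.402, 0.970 |
| $\mu_{\gamma\gamma}$ | 0.24 | 0.24 | 0.161 |
| $\mu_{bb}$ | 0.062 | 0.040 | 0.062 |
| $\mu_{125}$ | 1.00 | 1.00 | 0.941 |

All three points have $\Xi<\lambda_2$, so the electroweak vacuum is their unique global minimum. They satisfy P1 and, as shown in Appendix B, P2. Their charged scalars lie above the 100 GeV limit used in [7], and their mass splittings are far below the limit from the oblique parameters.

Point A reproduces the central value of Eq. (1), lies within $1\sigma$ of Eq. (2) and has a SM-like $\mu_{125}$. Its trilinear coupling is about a third of the smallest one used in [7]. Its inclusive Higgs rate, 0.94, is within $2\sigma$ of each measurement in [18].

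Point B raises the inclusive rate to 0.96, at the price of a $1.4\sigma$ deficit in $\mu_{bb}$. Point C shows how heavy the doublet can be made.

### 5.3 An upper limit on the charged scalar mass

We now allow arbitrary masses and couplings. Let $u_a$ be any numbers with $0\le u_a\le w(m_a)$. Both $w(m)$ and $m^2w(m)$ decrease with $m$, so

$$\|u\|\le\sqrt n\,w(m)\,,\qquad\sum_au_am_a^2\le n\,m^2w(m)\,. \tag{31}$$

Apply Eqs. (16), (17) and (28) with $p_a=u_a/\sum_bu_b$, and multiply by $\sum_bu_b$. Using $m_\sigma<100$ GeV and $v\sqrt{\lambda_1}\le m_{h_2}$, we obtain

$$\Big|\sum_au_aG^{aa}\Big|\le\hat t_S\equiv w(m)\left[2\sqrt k\;n^{3/4}\,m+\sqrt{n\ell}\times100\text{ GeV}\right], \tag{32}$$

$$-v\sum_au_a\lambda_3^{aa}\le\hat t_H\equiv w(m)\,\sqrt{n\ell}\;m_{h_2}\,. \tag{33}$$

In particular, $|t_S|\le\hat t_S$ and $t_H\le\hat t_H$. Appendix A gives a bound $\delta_a\le\delta(m)$. The choice $u_a=\delta_aw(m_a)/\delta(m)$ then yields

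$$\epsilon\le\hat\epsilon\equiv\delta(m)\left(0.35\,\hat t_S+\hat t_H\right). \tag{34}$$

Suppose that $m$ is at or above the relevant value in Table 3 below. We first fix the sign of $\kappa_2$.

Under P2, the amplitudes for $H^0H^{0*}\to\eta_a^+\eta_a^-$ give $\sum_a(\lambda_3^{aa})^2\le\Lambda^2$. In this mass range $w_2\le w$, so

$$v\sum_aw_2(m_a)\lambda_3^{aa}\le v\Lambda\sqrt n\,w(m)<0.78\,. \tag{35}$$

Under P1 this sum is smaller still. Since also $\hat t_S<0.3$, Eq. (8) gives $\kappa_2>0.22\,c-0.105>0$. Eq. (11) therefore implies $\kappa_2\ge0.9675$.

Because $r<1$ and $c\le1$, Eq. (13) now gives

$$\tilde\kappa_2\ge1+\frac{\kappa_2-1}{r}-\hat\epsilon\ge0.9637-\hat\epsilon\,. \tag{36}$$

Moreover, $c(1+t_H)=\tilde\kappa_2+s\,t_S>0$, so $(1+t_H)^2\le(1+\hat t_H)^2$. The sum rule (14) becomes

$$0.998\,\mu_{\gamma\gamma}+0.9287\le F(m)\equiv\hat t_S^{\,2}+(1+\hat t_H)^2+2\hat\epsilon\,. \tag{37}$$

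The left-hand side is at least 1.088 for $\mu_{\gamma\gamma}\ge0.16$, the lower end of Eq. (1). It is at least 1.168 for $\mu_{\gamma\gamma}\ge0.24$. The function $F$ decreases with $m$, so a single evaluation that violates Eq. (37) excludes all larger masses.

**Table 3.** Upper limits on the lightest charged scalar mass for a stable vacuum. The values of $(\hat t_S,\hat t_H,F)$ at each limit are in parentheses.

| Criterion | $\mu_{\gamma\gamma}\ge0.16$ | $\mu_{\gamma\gamma}\ge0.24$ |
|---|---|---|
| P1, $n=1$ | **240 GeV** (0.148, 0.0295, 1.084) | **180 GeV** (0.211, 0.0533, 1.162) |
| P2, $n=1$ | **320 GeV** (0.178, 0.0252, 1.084) | **240 GeV** (0.249, 0.0453, 1.159) |
| P2, $n=2$ | **520 GeV** (0.193, 0.0232, 1.085) | **390 GeV** (0.267, 0.0414, 1.157) |
| P2, $n=3$ | **630 GeV** (0.210, 0.0194, 1.084) | **460 GeV** (0.297, 0.0364, 1.163) |

These limits do not use the LEP excess. Point C shows that the first one is within 20% of the best possible value.

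To cover all $n$, take $m=m_*n^{3/4}$ with $m_*$ fixed and $n\ge2$. The quantities $\hat t_S$, $\hat t_H$, $\hat\epsilon$ and $\sqrt n\,w(m)$ then decrease with $n$. The P2 rows for $n=1$ and $n=2$ thus imply, for every $n$ and every flavor structure,

$$\boxed{\;m<320\,n^{3/4}\text{ GeV}\ \ (\mu_{\gamma\gamma}\ge0.16)\,,\qquad m<240\,n^{3/4}\text{ GeV}\ \ (\mu_{\gamma\gamma}\ge0.24)\,.\;} \tag{38}$$

The exponent cannot be lowered. In Section 4.2, choose

$$m=140\,n^{3/4}\text{ GeV}\,,\qquad s=0.07\,,\qquad\lambda_{\eta S}=24/\sqrt n\,,\qquad G=-m\sqrt{2\lambda_{\eta S}}\,, \tag{39}$$

with $\lambda_{3,4,5}=0$ and with $\lambda_2$ and $\lambda_S$ positive and sufficiently small. For $\zeta=-\sqrt K$, we have $G_0=O(\sqrt{\lambda_2\lambda_S})$, so Eq. (22) holds once $\lambda_S$ is small enough.

The largest scattering eigenvalue approaches $\sqrt n\,\lambda_{\eta S}=24<8\pi$, so P2 holds. Also $t_H=0$ and $t_S=1.047\,A_0$, which lies between 0.348 and 0.373. Eqs. (8) and (10) then give $\mu_{\gamma\gamma}>0.16$ and $\mu_{125}>0.94$ for every $n$.

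Metastability changes the limits only slightly. The extra quartic term in Eq. (27) raises the scattering eigenvalues by at most $(4n+3)\lambda_0$. Under P2, $\hat t_S$ therefore grows by at most the factor

$$\gamma=\tfrac98\sqrt{1+(4n+3)\lambda_0/\Lambda}\,, \tag{40}$$

while $\hat t_H$ is unchanged. We have $\gamma<1.16$ for $n\le3$, and Eq. (30) gives the same bound on the growth under P1. Since $m\,\hat t_S$ decreases with $m$, allowing a long-lived vacuum raises each entry of Table 3 by at most 16%.

## 6 Discussion

The argument is not specific to inert doublets. Consider any renormalizable scalar sector that satisfies P2 and sits at its global minimum. Let $\varphi$ be a neutral mass eigenstate with couplings $g_a$ to charged scalars of charges $Q_a$ and masses $m_a\ge m>m_\varphi/2$.

Phase averaging removes all terms odd in any charged field, so no $\mathbb Z_2$ is needed. Eq. (16) holds with $\sigma$ replaced by $\varphi$, and Appendix B gives $k=\Lambda/\sqrt2$ and $\ell=\Lambda$. Repeating the derivation of Eq. (32) with weights $Q_a^2A_0/m_a^2$, we find

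$$\Big|\sum_a\frac{Q_a^2\,g_a}{m_a^2}A_0\Big(\frac{m_\varphi^2}{4m_a^2}\Big)\Big|\le\frac{\sqrt\Lambda}{m^2}A_0\Big(\frac{m_\varphi^2}{4m^2}\Big)\left[2^{3/4}m\Big(\sum_aQ_a^2\Big)^{1/2}\Big(\sum_aQ_a^4\Big)^{1/4}+m_\varphi\Big(\sum_aQ_a^4\Big)^{1/2}\right]. \tag{41}$$

This bounds the scalar-loop diphoton amplitude in any such model.

Returning to the Scotogenic model, the points in Table 2 leave the fermion sector free, provided that the $N$ states are too heavy to open invisible $h_{1,2}$ decays. The lightest $N$ can lie just below $m_R$, which is the coannihilation scenario for DM considered in [7]. We have not computed the relic density. As in [7], the relation $\mu_{\tau\tau}=\mu_{bb}$ prevents an explanation of the CMS ditau excess.

Our results have three main limitations. First, stability is treated at tree level, and loop corrections will shift the boundaries, especially near the perturbativity limits. Second, the benchmarks have been compared with the measurements of Section 4.5 only. We have not performed a global fit to the newer Higgs combinations [20] or recast searches for compressed spectra. Third, the numerical mass limits depend on the lower values adopted for $\mu_{\gamma\gamma}$ and $\mu_{125}$. They can be updated by repeating the steps from Eq. (35) to Eq. (37).

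## 7 Summary and conclusion

We have derived optimal stability limits on the two couplings that control the diphoton rates in the singlet-extended Scotogenic model. They hold for any number of doublets and extend to metastable vacua. They show that the simultaneous fits proposed in [7] do not have a stable electroweak vacuum.

The Scotogenic interpretation nevertheless survives in a more economical form. One doublet, interfering constructively with the $W$ loop, fits both excesses with a provably stable tree-level potential.

Every stable and unitary solution that reaches the $1\sigma$ diphoton range, while respecting the Higgs data of Section 4.5, contains a charged scalar below $320\,n^{3/4}$ GeV. For one doublet and the perturbativity criterion of [7], the limit is 240 GeV. The excesses are still statistically weak, but if they persist, this interpretation can be tested within a bounded mass range.

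## Appendix A: Loop functions

For $\tau\le1$, let $f(\tau)=\arcsin^2\sqrt\tau$. The loop functions are [13]

$$A_0=\frac{f-\tau}{\tau^2}\,,\qquad A_{1/2}=\frac{2[\tau+(\tau-1)f]}{\tau^2}\,,\qquad A_1=-\frac{2\tau^2+3\tau+3(2\tau-1)f}{\tau^2}\,. \tag{42}$$

We define $a_i=-A_1(m_{h_i}^2/4m_W^2)-\frac43A_{1/2}(m_{h_i}^2/4m_t^2)$, neglecting the percent-level contribution of lighter fermions. We use $m_W=80.38$ GeV, $m_t=172.5$ GeV and $v=246.22$ GeV. Then $a_1=7.632-1.811$, $a_2=8.328-1.835$ and $v/2a_1=21.15$ GeV.

The series

$$A_0(\tau)=\tfrac13+\tfrac8{45}\tau+\tfrac4{35}\tau^2+\tfrac{128}{1575}\tau^3+\dots \tag{43}$$

has positive coefficients. Hence $A_0\ge1/3$, $A_0$ is increasing, and

$$0\le\delta_a\le\delta(m)\equiv3\left[A_0\Big(\frac{m_{h_2}^2}{4m^2}\Big)-A_0\Big(\frac{m_{h_1}^2}{4m^2}\Big)\right], \tag{44}$$

where $\delta(m)$ decreases with $m$.

## Appendix B: Unitarity

Let $\mathcal M$ be the matrix of quartic amplitudes between normalized two-particle states. Consider the state $SS/\sqrt2$ and the isospin $I=0,1$ states $(\eta_a^+\eta_a^-\pm\eta_a^0\eta_a^{0*})/\sqrt2$. Eq. (3) gives

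$$\mathcal M_{SS,SS}=3\lambda_S\,,\quad\mathcal M^{0}_{SS,a}=\lambda_{\eta S}^{aa}\,,\quad\mathcal M^{0}_{ab}=2\lambda_2^{aabb}+\lambda_2^{abba}\,,\quad\mathcal M^{1}_{ab}=\lambda_2^{abba}\,. \tag{45}$$

Define $x=3\lambda_S$, $z=\langle\lambda_{\eta S}\rangle/\|p\|$ and $y_I=p^T\mathcal M^Ip/\|p\|^2$. Since $\Lambda-\mathcal M$ is positive semidefinite,

$$x,\,y_0,\,y_1\le\Lambda\,,\qquad z^2\le(\Lambda-x)(\Lambda-y_0)\,. \tag{46}$$

Boundedness from below gives $x\ge0$ and $\lambda_2^{aaaa}\ge0$. It also gives $y_0\ge0$. To see this, set $\eta_a=\sqrt{p_a}\,\xi_a$ and average $\mathcal V_2\ge0$ over independent, uniformly distributed unit doublets $\xi_a$. The result is $\frac14\big(p^T\mathcal M^0p-\sum_ap_a^2\lambda_2^{aaaa}\big)$.

From Eq. (15),

$$\langle\lambda_2\rangle\le\tfrac12(y_0+y_1)\|p\|^2\le\tfrac12(y_0+\Lambda)\|p\|^2\le\Lambda\|p\|^2\,. \tag{47}$$

The Cauchy–Schwarz inequality then gives

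$$\frac K{\|p\|}\le\frac12\sqrt{(\Lambda-x)(\Lambda-y_0)}+\sqrt{\frac{x(\Lambda+y_0)}{12}}\le\sqrt{\Lambda\left(\frac\Lambda3-\frac{y_0}6\right)}\le\frac\Lambda{\sqrt3}\,. \tag{48}$$

For $n=1$ we have $\lambda_2=y_0/3\le\Lambda/3$, and $K\le\frac12\sqrt{(\Lambda-x)(\Lambda-y_0)}+\sqrt{xy_0/18}\le\Lambda/2$.

For the general sector of Section 6, use instead the state $\varphi\varphi/\sqrt2$ and the particle–antiparticle pairs of the charged scalars. Let $x$, $y$ and $z$ be the corresponding matrix elements, defined as above. Then $\langle\lambda_2\rangle\le y\|p\|^2$, and the averaged mixed quartic equals $\sqrt2\,z\|p\|$. Hence $K/\|p\|\le z/\sqrt2+\sqrt{xy/6}\le\Lambda/\sqrt2$.

Finally, for the points in Table 2 the largest amplitudes lie in the $\mathbb Z_2$-even gauge-singlet block. In the basis $(H^\dagger H,\eta^\dagger\eta,SS)$ it reads

$$\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4&\lambda_{HS}\\2\lambda_3+\lambda_4&3\lambda_2&\lambda_{\eta S}\\ \lambda_{HS}&\lambda_{\eta S}&3\lambda_S\end{pmatrix}. \tag{49}$$

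Its absolute row sums are below 16, and those of all other blocks are below 4. P2 is therefore satisfied.
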